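\documentclass[11pt]{amsart}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{note}[thm]{Note}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\w}{\wedge}
\DeclareMathOperator{\Length}{Length}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Total chord length and area]{Total chord length and area of closed curves and submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a simple closed planar curve of length $L$ and area $A$, let $T_s$ be the
integral of the lengths of the chords which subtend arcs of length $s$. We show
that $T_s\geq\min\{2,4\sin(\pi s/L)\}A$. The constant is optimal for every
$s\leq L/6$, where circles are the only extremals, and also for all rational
and almost all real values of $s/L$. For convex curves we obtain
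$T_s\geq \sin(\pi s/L)(2A+L^2/(2\pi))$, which is sharp for every $s$. These
results extend, and in the convex case strengthen, the inequalities of Ghomi
and Howard for the total diameter $T_{L/2}$. We also sharpen their general
bound for submanifolds of dimension $m\geq2$ in any codimension.
\end{abstract}

\maketitle

\section{Introduction}

The chords of a closed curve carry information about both its length and its
area. Given a closed rectifiable curve $f\colon\R/L\Z\to\R^n$ with unit speed,
and $0<s\leq L/2$, we call
$$
T_s(f):=\int_0^L\|f(t+s)-f(t)\|\,dt
$$
the \emph{total chord length} of $f$ at $s$. Its maximum for given length is
known for every $s$. By a theorem of L\"uk\H{o} \cite{luko}, see also
\cite{abrams,EHL},
\begin{equation}\label{eq:upper}
T_s(f)\leq \sin\Big(\frac{\pi s}{L}\Big)\frac{L^2}{\pi}.
\end{equation}
Lower bounds in terms of area were found by Ghomi and Howard \cite{GH} for
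$s=L/2$, as a case of the following result. Let $M$ be a closed Riemannian
$m$-manifold with \emph{antipodal symmetry}, that is, an isometric involution
$\phi$ without fixed points, and let $f\colon M\to\R^n$ be a $\mathcal C^1$
isometric immersion. Its \emph{total diameter} is
$TD(f):=\int_M\|f\circ\phi-f\|$. Its \emph{area} $A(f)$ is the measure of the
set of affine $(n-m-1)$-planes about which $f$ has nonzero winding number
mod~$2$. Here the invariant measure on planes is normalized so that Crofton's
formula for $(m+1)$-volume holds with constant $1$. Thus for a simple planar
curve $A(f)$ is the enclosed area. The main theorem of \cite{GH} states that
\begin{equation}\label{eq:GH}
TD(f)\geq
\begin{cases}
2A(f) & \text{in general},\\
2(m+1)A(f) & \text{if $f$ is convex or centrally symmetric}.
\end{cases}
\end{equation}
Our main result gives lower bounds for planar curves over the whole range of
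\eqref{eq:upper}.

\begin{thm}\label{thm:main}
Let $f\colon\R/L\Z\to\R^2$ be a simple closed rectifiable curve with unit
speed, and $0<s\leq L/2$. Then
\begin{equation}\label{eq:simple}
T_s(f)\geq\min\Big\{2,\;4\sin\Big(\frac{\pi s}{L}\Big)\Big\}\,A(f),
\end{equation}
with equality precisely when $f$ is a circle and $s\leq L/6$. If in addition
$f$ is convex, then
\begin{equation}\label{eq:convex}
T_s(f)\geq\sin\Big(\frac{\pi s}{L}\Big)\Big(2A(f)+\frac{L^2}{2\pi}\Big),
\end{equation}
with equality precisely when $f$ is a circle.
\end{thm}

At $s=L/2$, \eqref{eq:simple} is the first line of \eqref{eq:GH}. For
$s\leq L/6$ it combines with \eqref{eq:upper} to refine the isoperimetric
inequality for all simple curves:
$$
4A(f)\leq\frac{T_s(f)}{\sin(\pi s/L)}\leq\frac{L^2}{\pi}.
$$
For convex curves and any $s$, \eqref{eq:convex} places the middle term in the
upper half of this interval. So it strengthens the second line of
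\eqref{eq:GH} even at $s=L/2$. It also gives
$T_s(f)/L\geq2\sin(\pi s/L)\sqrt{A(f)/\pi}$. Hence, for each ratio $s/L$, the
circle has the least \emph{mean} chord length among convex curves of given
area.

In Section \ref{sec:sharp} we show that the midpoint of the above interval is
the best possible proportion in \eqref{eq:convex}, for every $s$. We also show
that the constant $2$ in \eqref{eq:simple} is sharp for all rational and almost
all real ratios $s/L\in(1/6,1/2]$. In particular the factor in
\eqref{eq:simple} is the largest continuous function of $s/L$ for which the
inequality holds, and the threshold $L/6$ is exact. The remaining ratios are
the badly approximable numbers in $(1/6,1/2)$. For these \eqref{eq:simple}
holds, but we do not determine the best constant.

One of the estimates behind \eqref{eq:simple} carries over to submanifolds.
Let $c:=(f-f\circ\phi)/2$ be the central symmetrization of $f$, and
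$$
V(f):=\frac1{m+1}\int_M\|c\w dc(e_1)\w\cdots\w dc(e_m)\|
$$
be the volume of the cone over $c$, where $e_j$ is an orthonormal tangent
frame.

\begin{thm}\label{thm:sub}
Let $M$ be a closed Riemannian $m$-manifold with antipodal symmetry, and
suppose that $m\geq2$ or $n=2$. Then every $\mathcal C^1$ isometric immersion
$f\colon M\to\R^n$ satisfies
\begin{equation}\label{eq:sub}
TD(f)\geq2A(f)+2mV(f).
\end{equation}
\end{thm}

Round spheres give equality, so the coefficient $2m$ is optimal. If $f$ is
centrally symmetric, then $c=f$ up to translation. In that case
$V(f)\geq A(f)$, because a plane with nonzero winding number must meet the
cone. When $m\geq2$, a convex $f$ is centrally symmetric
\cite[Lem.~5.1]{GH}. So for $m\geq 2$ both lines of \eqref{eq:GH} follow from
\eqref{eq:sub}. We obtain no improvement of \eqref{eq:GH} for nonplanar curves.

The proof of \eqref{eq:GH} rests on the fact that antipodal chords cover the
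enclosed region. Shorter chords may miss most of it. In Section
\ref{sec:lemmas} we control the missed set through the mean angle under which
a point sees the chords. In Section \ref{sec:simple} we combine an estimate for
the level sets of this function with Fourier series to prove
\eqref{eq:simple}. The proofs of \eqref{eq:convex} and \eqref{eq:sub}, in
Sections \ref{sec:convex} and \ref{sec:sub}, are much shorter.

\begin{note}[Earlier work]
The method of bounding area by the Jacobian of the map which parametrizes the
chords is due to Ghomi and Howard \cite{GH}. Lemma \ref{lem:cover} and Theorem
\ref{thm:sub} refine their computation. For $s=L/2$, the curves $h$ and $c$
used below are the midpoint curve and the halving pair transform studied in
\cite{DEGKR}. If $s=L/2$ and $f$ is also symmetric about the origin, then
\eqref{eq:convex} reads $\int\|f\|\geq A(f)+L^2/(4\pi)$. This special case is
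the planar form of an inequality which Gir\~ao and Rodrigues \cite{GR} proved
for star-shaped strictly mean convex hypersurfaces; see also Kwong and Wei
\cite{KW}. The two Fourier expansions that we use, in arc length and in the
tangent angle, go back to Hurwitz \cite{hurwitz}. The estimate in Section
\ref{sec:convex} is a stability result for the isoperimetric inequality, in
the spirit of Fuglede \cite{fuglede}.
\end{note}

\section{Two Lemmas on Chords}\label{sec:lemmas}

Let $f$ be as in Theorem \ref{thm:main}. We rescale so that $L=2\pi$, orient
$f$ counterclockwise, and set $a:=s/2\in(0,\pi/2]$. We identify $\R^2$ with the
complex plane, and write $v\w w:=\det(v,w)$ and $|U|$ for the area of a set
$U$. Put
$$
h(t):=\frac{f(t+a)+f(t-a)}2,\qquad c(t):=\frac{f(t+a)-f(t-a)}2,
$$
and define the Lipschitz map $F\colon\R/2\pi\Z\times[-1,1]\to\R^2$ by
$$
F(t,\tau):=h(t)+\tau c(t).
$$
Let $I_t$ be the chord traced by $F(t,\cdot)$, and $K$ be the union of these
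chords, a compact set which contains the curve. Let $\Omega$ be the open
region enclosed by $f$, and $E:=\Omega-K$ be the part of it missed by the
chords. The measure
$$
\mu(U):=\int_0^{2\pi}\Length(U\cap I_t)\,dt=\iint_{F^{-1}(U)}\|c\|\,d\tau\,dt
$$
has total mass $T_s(f)$. We give two lower bounds for $\mu$.

\begin{lem}\label{lem:cover}
Every Borel set $U\subset K$ satisfies $\mu(U)\geq2|U|$. Furthermore,
$$
T_s(f)\geq2|K|+\int_0^{2\pi}|c\w c'|\,dt,
$$
and the last integral is positive.
\end{lem}

\begin{proof}
Let $J:=c\w(h'+\tau c')$ be the signed Jacobian of $F$. Given a smooth function
$\eta$ on $\R^2$, choose a smooth $1$-form $\omega$ with
$d\omega=\eta\,dx_1\w dx_2$. The curves $F(\cdot,\pm1)$ are both
reparametrizations of $f$ by a shift, so $\omega$ has the same integral along
them. By Stokes' theorem, $\iint(\eta\circ F)J=0$.

By the area formula, for almost every $x$ the set $F^{-1}(x)$ is finite, and
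$J$ is defined and nonzero on it. The same formula gives
$$
0=\iint(\eta\circ F)J=\int_{\R^2}\eta(x)\sum_{F^{-1}(x)}\sgn J\;dx .
$$
Since $\eta$ is arbitrary, the sum vanishes for almost every $x$. So almost
every point of $K$ has at least two preimages, and
$$
2|U|\leq\iint_{F^{-1}(U)}|J|\,d\tau\,dt .
$$
Since $h'\pm c'$ are unit vectors,
$$
|c\w h'|+|c\w c'|=\max_\pm|c\w(h'\pm c')|\leq\|c\|.
$$
Hence $|J|\leq\|c\|$, which gives the first claim. Moreover
\begin{equation}\label{eq:jac}
\int_{-1}^1|J|\,d\tau\leq2|c\w h'|+|c\w c'|\leq2\|c\|-|c\w c'|,
\end{equation}
which gives the second. Finally, $c$ never vanishes because $f$ is simple. If
$c\w c'=0$ almost everywhere, then $c/\|c\|$ would be constant, which is
impossible since $\int c\,dt=0$.
\end{proof}

For $x\notin I_t$, let $\alpha_t(x)\in(-\pi,\pi)$ be the oriented angle from
$f(t-a)-x$ to $f(t+a)-x$. Set $\alpha_t:=0$ on $I_t$, and define
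$$
W(x):=\frac1{2\pi}\int_0^{2\pi}\alpha_t(x)\,dt .
$$
We refer to \cite{AFP} for functions of bounded variation.

\begin{lem}\label{lem:angle}
We have $W=s$ on $E$, and $W=0$ outside $\Omega\cup K$. Furthermore, $W$ has
bounded variation, and its distributional gradient satisfies $|DW|\leq\mu$.
\end{lem}

\begin{proof}
Let $x\notin K$, let $w\in\{0,1\}$ be the winding number of $f$ about $x$, and
let $\psi\colon\R\to\R$ be a continuous argument of $f-x$. Then $\psi(t)-wt$ is
periodic, so $\psi(t+a)-\psi(t-a)$ has mean value $ws$. Since $\alpha_t(x)$ is
continuous in $t$, it differs from $\psi(t+a)-\psi(t-a)$ by a fixed multiple
of $2\pi$. Thus
\begin{equation}\label{eq:mod}
W(x)\equiv ws \pmod{2\pi}.
\end{equation}
As $|W(x)|<\pi$ and $0\leq ws\leq\pi$, it follows that $W(x)=ws$.

The function $\alpha_t$ is bounded, and it jumps by $2\pi$ as $x$ crosses $I_t$
in the direction $\nu_t:=ic(t)/\|c(t)\|$. Off $I_t$ it is smooth, with
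gradient $X_{t+a}-X_{t-a}$, where
$$
X_t(x):=\frac{i(x-f(t))}{\|x-f(t)\|^2}.
$$
These vector fields are locally integrable, uniformly in $t$. So, if $\ell_t$
is the length measure on $I_t$, then
$$
D\alpha_t=(X_{t+a}-X_{t-a})\,dx+2\pi\nu_t\,\ell_t .
$$
When we integrate over $t$, the terms $X_{t\pm a}$ cancel by periodicity. Hence
$DW=\int_0^{2\pi}\nu_t\ell_t\,dt$, and
$|DW|\leq\int_0^{2\pi}\ell_t\,dt=\mu$.
\end{proof}

\section{Proof of \eqref{eq:simple}}\label{sec:simple}

We keep the notation of the last section, and set
$$
b:=\min\Big\{a,\frac\pi6\Big\},\qquad R:=\sqrt{\frac{A(f)}\pi}.
$$
The right hand side of \eqref{eq:simple} is $4\pi R^2\sin b$. By the
isoperimetric inequality $R\leq1$, and $R=1$ only for a circle. For a circle
$T_s(f)=4\pi\sin a$, so \eqref{eq:simple} holds, with equality exactly when
$a\leq\pi/6$. It therefore suffices to derive a contradiction from the
assumptions
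\begin{equation}\label{eq:assume}
R<1\qquad\text{and}\qquad T_s(f)\leq4\pi R^2\sin b,
\end{equation}
which we make until the end of Section \ref{subsec:short}. Put
$$
\delta:=R^2-\frac{T_s(f)}{2\pi},\qquad
G:=\frac1{2\pi}\int_0^{2\pi}c\w c'\,dt .
$$
Then \eqref{eq:assume} gives
\begin{equation}\label{eq:delta}
\delta\geq(1-2\sin b)R^2\geq0 .
\end{equation}

\subsection{Level sets of $W$}
The two bounds for $\mu$ may be added if they are used on disjoint sets. This
leads to the main geometric estimate.

\begin{lem}\label{lem:level}
We have $R>a$, and
$$
4(R-a)^2\geq\max\{4\delta,\;G+3\delta\}.
$$
\end{lem}

\begin{proof}
Define $r\in[0,R]$ by $\pi r^2=|E|$. Since $|K|\geq\pi(R^2-r^2)$, Lemma
\ref{lem:cover} shows that
\begin{equation}\label{eq:r}
r^2>\delta\qquad\text{and}\qquad r^2\geq\delta+G .
\end{equation}
For $0<y<s$ define $\rho(y)\geq 0$ by $\pi\rho(y)^2=|\Omega\cap\{W>y\}|$. Then
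$r\leq\rho\leq R$ by Lemma \ref{lem:angle}.

Let $W_y:=\max\{W-y,0\}$. The coarea formula \cite[Thm.~3.40]{AFP} gives
$|DW_y|\leq|DW|\leq\mu$. Together with the isoperimetric inequality for the
bounded sets $\{W>z\}$, $y<z<s$, it also gives
$$
|DW_y|(\R^2)\geq2\pi\int_y^s\rho(z)\,dz .
$$
The absolutely continuous part of $DW_y$ vanishes almost everywhere on
$\{W_y=0\}$, see \cite[Sec.~3.9]{AFP}. So, by deleting a set of area zero from
$\Omega\cap\{W\leq y\}$, we obtain a Borel set $U$ with $|DW_y|(U)=0$. Since
$W=s$ on $E$, we have $U\subset K$. By Lemma \ref{lem:cover},
$$
T_s(f)=\mu(U)+\mu(\R^2-U)\geq2\pi\big(R^2-\rho(y)^2\big)+2\pi\int_y^s\rho(z)\,dz .
$$
In other words,
$$
Z(y):=\delta+\int_y^s\rho(z)\,dz\leq\rho(y)^2 .
$$
Thus $-Z'=\rho\geq\max\{r,\sqrt Z\}$ almost everywhere, while $Z(s)=\delta$ and
$Z(0)\leq R^2$. It follows that
$$
2a=s\leq\int_\delta^{R^2}\frac{dz}{\max\{r,\sqrt z\}}=2R-r-\frac\delta r .
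$$
So $2(R-a)\geq r+\delta/r>0$. Since
$(r+\delta/r)^2\geq\max\{4\delta,\,r^2+2\delta\}$, the lemma now follows from
\eqref{eq:r}.
\end{proof}

\subsection{Fourier coefficients}
Write $f'=\sum v_ke^{ikt}$ and $p_k:=|v_k|^2$. Since $v_0=0$, all sums here run
over the integers $k\neq0$. We have
\begin{equation}\label{eq:c}
c(t)=\sum v_k\frac{\sin ka}{k}\,e^{ikt}.
\end{equation}
Since $2A(f)=\int f\w f'\,dt$, Parseval's identity gives
\begin{equation}\label{eq:parseval}
\sum p_k=1,\qquad\sum\frac{p_k}k=R^2,\qquad\sum p_k\frac{\sin^2ka}{k}=G .
\end{equation}
The mean value of $\|c\|$ is $T_s(f)/(4\pi)$. It is at least the modulus of the
first Fourier coefficient of $c$, and at least the mean value of
$\la c,f'\ra$. So \eqref{eq:assume} implies
\begin{equation}\label{eq:tests}
\sqrt{p_1}\,\sin a\leq R^2\sin b\qquad\text{and}\qquad
\sum p_k\frac{\sin ka}{k}\leq R^2\sin b .
\end{equation}
Next, suppose that $\gamma>0$ satisfies $\cos^2ka\leq\gamma k$ for all
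$k\geq2$. Since $R^2-G=\sum p_k\cos^2(ka)/k$, we then have
\begin{equation}\label{eq:G}
G\geq R^2-\gamma-(\cos^2a-\gamma)\,p_1 .
\end{equation}
We now show that this conflicts with Lemma \ref{lem:level}. There are two
cases.

\subsection{Long arcs ($a\geq7/12$)}
Here $\sin b=1/2$ and $\sin a>0.55$, so $p_1\leq R^4/1.21$ by
\eqref{eq:tests}. By \eqref{eq:parseval}, $R^2\leq(1+p_1)/2$. Hence
$R^4-2.42R^2+1.21\geq0$, and since $R<1$,
$$
R^2\leq1.21-\sqrt{0.2541}<0.706 .
$$
Together with Lemma \ref{lem:level}, this shows that
$$
\frac7{12}\leq a<R<0.841<\frac{5\pi}{18}.
$$
Thus $\cos^22a\leq1/2$ and $\cos^23a\leq3/4$, and we may take $\gamma=1/4$ in
\eqref{eq:G}. As $(\cos^2a-1/4)/1.21<0.37$, Lemma \ref{lem:level} and
\eqref{eq:delta} yield
$$
\Phi(R):=R^2-\frac14-0.37R^4-4\Big(R-\frac7{12}\Big)^2\leq0 .
$$
But $\Phi$ is concave, $\Phi(7/12)>0.047$, and $\Phi(0.841)>0.006$. This is a
contradiction.

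\subsection{Short arcs ($a<7/12$)}\label{subsec:short}
Set $\beta_k:=\sin(ka)/(k\sin b)$. We need the following elementary bound.

\begin{lem}\label{lem:trig}
For every integer $k\neq0,1$ we have $9/k\leq2+3\beta_k$.
\end{lem}

\begin{proof}
First note that $\sin y\geq-y/4$ for $y>0$. This is clear outside $[\pi,4]$,
and on that interval $\sin y\geq\pi-y\geq-y/4$. Since $a/\sin b\leq7/6$, it
follows that $\beta_k\geq-7/24$, or $2+3\beta_k\geq9/8$. This settles $k<0$ and
$k\geq8$.

For $2\leq k\leq7$, the function
$$
\frac{\sin ka}{\sin a}=\sum_{j=0}^{k-1}\cos\big((k-1-2j)a\big)
$$
is nonincreasing on $(0,\pi/6]$. So we may assume that $\pi/6\leq a\leq7/12$,
and the claim becomes $\sin ka\geq(9-2k)/6$. On this interval $\sin ka$ is
smallest at $\pi/6$ when $k=2$, and at $7/12$ otherwise. For $k=2,\dots,7$
these minima exceed
$$
0.86,\quad0.98,\quad0.72,\quad0.22,\quad-0.36,\quad-0.81
$$
respectively, which suffices.
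\end{proof}

For $k=1$ we have $\beta_1\geq1$, and so $9\leq2+3\beta_1+4$. Multiply these
inequalities by $p_k$ and add. By \eqref{eq:tests},
$\sum p_k\beta_k\leq R^2$ and $p_1\leq R^4$. Therefore
$$
9R^2\leq2+3R^2+4R^4,
$$
that is, $(1-R^2)(1-2R^2)\geq0$. Since $R<1$, we conclude that
$R\leq1/\sqrt2$.

Next we bound $R$ and $b$ from below. By Lemma \ref{lem:level} and
\eqref{eq:delta}, $b\leq a<R$ and
$$
(1-\sqrt2\,b)^2\geq\Big(1-\frac bR\Big)^2\geq1-2\sin b .
$$
The second inequality gives $1-b/R>1-2b$, so $R>1/2$. Comparing the outer
terms gives $b+(\sin b)/b\geq\sqrt2$. The left hand side is increasing in $b$,
and is less than $1.412$ at $b=4/9$. Thus
\begin{equation}\label{eq:box}
\frac49\leq b\leq\frac\pi6,\qquad\frac12\leq R\leq\frac1{\sqrt2}.
\end{equation}
In particular $4/9\leq a<7/12$. So $\cos^22a\leq\cos^2(8/9)<2/5$, while $3a$
and $4a$ lie in $[\pi/4,3\pi/4]$. Hence we may take $\gamma=1/5$ in
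\eqref{eq:G}. Using $p_1\leq R^4$, $b\leq a<R$, and \eqref{eq:delta}, we obtain
from Lemma \ref{lem:level} that
$$
\Psi(b,R):=R^2-\frac15-\Big(\cos^2b-\frac15\Big)R^4+3(1-2\sin b)R^2-4(R-b)^2\leq0 .
$$
On the rectangle \eqref{eq:box}, $\Psi$ is concave in each variable
separately, because
\begin{align*}
\Psi_{RR}&=-12\big(\cos^2b-\tfrac15\big)R^2-12\sin b<0,\\
\Psi_{bb}&=2R^4\cos2b+6R^2\sin b-8<0 .
\end{align*}
So its minimum is attained at a corner. However,
\begin{align*}
\Psi(4/9,1/2)&>0.104, & \Psi(4/9,1/\sqrt2)&>0.080,\\
\Psi(\pi/6,1/2)&>0.013, & \Psi(\pi/6,1/\sqrt2)&>0.027 .
\end{align*}
This contradiction proves \eqref{eq:simple}, together with its equality case.

\begin{note}[Curves with self-intersections]
Simplicity cannot be dropped from \eqref{eq:simple}, since a circle traversed
three times has $T_{L/3}=0$ and positive area. There is, however, a substitute
for arbitrary closed rectifiable planar curves. Let $\Omega$ now be the set of
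points whose winding number $w$ satisfies $\dist(ws/L,\Z)\geq1/\pi$. Then
$$
T_s(f)\geq2|\Omega| .
$$
For $s=L/2$ this is the first line of \eqref{eq:GH}. To prove it, take $L=2\pi$
and $\pi R^2=|\Omega|$, and suppose that $\delta>0$. The two inequalities of
Lemma \ref{lem:cover}, the bound $|DW|\leq\mu$, and \eqref{eq:mod} do not
require simplicity. Thus $r^2\geq\delta>0$, and $|W|\geq2$ on $\Omega-K$. The
proof of Lemma \ref{lem:level}, with $|W|$ and $2$ in place of $W$ and $s$,
then gives $R>1$. This violates the inequality $4\pi\int w^2\leq L^2$ of
Banchoff and Pohl \cite{BP}.
\end{note}

\section{Proof of \eqref{eq:convex}}\label{sec:convex}

We use the same notation, but no longer assume \eqref{eq:assume}. By
\eqref{eq:c},
\begin{equation}\label{eq:v1}
T_s(f)=2\int_0^{2\pi}\|c\|\,dt\geq4\pi|v_1|\sin a .
\end{equation}
So a single estimate for $v_1$ will serve for all $s$.

Suppose first that $f$ is smooth and has positive curvature. Write
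$f'=e^{i\theta}$, and use $\theta$ as the parameter. Then $u:=\theta-t$ is a
periodic function of $\theta$. We choose the origin of $t$ so that
$\int_0^{2\pi}u\,d\theta=0$. Let $H(\theta):=\la f,-ie^{i\theta}\ra$ be the
support function, and $H_k$, $u_k$ be the Fourier coefficients of $H$, $u$ with
respect to $\theta$. The radius of curvature is
$$
H+H''=\frac{dt}{d\theta}=1-u'.
$$
Hence $H_0=1$, and $iku_k=(k^2-1)H_k$ for $k\neq0$. Since
$2A(f)=\int H(H+H'')\,d\theta$, we also have
$$
1-R^2=\sum_{|k|\geq2}(k^2-1)|H_k|^2 .
$$
Put $Q:=\sum_{|k|\geq2}|H_k|^2$. As $u_0=0$, it follows that
$$
\frac1{2\pi}\int_0^{2\pi}u^2\,d\theta
=\sum_{|k|\geq2}\Big(k^2-1-\frac{k^2-1}{k^2}\Big)|H_k|^2
\leq1-R^2-\frac34Q .
$$
Now $f'e^{-it}=e^{iu}$, and $\int_0^{2\pi} u'\cos u\,d\theta=0$ by periodicity.
Using $\cos u\geq1-u^2/2$, we find
$$
|v_1|\geq\frac1{2\pi}\int_0^{2\pi}\cos u\,dt
=\frac1{2\pi}\int_0^{2\pi}\cos u\,d\theta\geq\frac{1+R^2}2+\frac38Q .
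$$
So \eqref{eq:v1} yields
\begin{equation}\label{eq:stable}
T_s(f)\geq\sin a\,\Big(2\pi+2A(f)+\frac{3\pi}2Q\Big).
\end{equation}

Any convex curve of length $2\pi$ is a Hausdorff limit of smooth positively
curved ones of the same length. The support functions then converge uniformly,
and so do the arc length parametrizations, for suitable base points. Thus
\eqref{eq:stable} holds for all convex curves, which proves \eqref{eq:convex}.
Equality in \eqref{eq:convex} forces $Q=0$, and then $H$ is the support
function of a disk. Conversely, circles give equality.

\section{Proof of \eqref{eq:sub}}\label{sec:sub}

Let $f$ be as in Theorem \ref{thm:sub}. Set $h:=(f+f\circ\phi)/2$ and
$F(p,\tau):=h(p)+\tau c(p)$, for $p\in M$ and $|\tau|\leq1$. By
\cite[Lem.~2.1]{GH}, every affine $(n-m-1)$-plane about which $f$ has nonzero
winding number mod $2$ meets the image of $F$. Since
$F(p,\tau)=F(\phi(p),-\tau)$, Crofton's formula gives, as in
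\cite[Sec.~3]{GH},
$$
2A(f)\leq\int_M\int_{-1}^1|J|\,d\tau\,dp,
$$
where $|J|$ is the $(m+1)$-dimensional Jacobian of $F$. As
$TD(f)=2\int_M\|c\|$, it suffices to show that at each point of $M$
\begin{equation}\label{eq:pointwise}
\int_{-1}^1|J|\,d\tau+\frac{2m}{m+1}\|c\w dc(e_1)\w\cdots\w dc(e_m)\|\leq2\|c\| .
\end{equation}
For planar curves this is \eqref{eq:jac}, whose proof did not use simplicity.
Both sides vanish where $c=0$. So assume that $m\geq2$ and $c\neq0$.

Let $P$ be the orthogonal projection onto $c^\perp$, and set
$$
S_\tau:=P\circ(dh+\tau\,dc),\qquad C:=P\circ dc .
$$
For a linear map $S\colon T_pM\to\R^n$ put
$$
[S]:=\|Se_1\w\cdots\w Se_m\|,\qquad N(S):=\frac1m\sum_{j=1}^m\|Se_j\|^2 .
$$
By Hadamard's inequality and the inequality of arithmetic and geometric means,
$[S]\leq N(S)^{m/2}$. Since $f$ and $f\circ\phi$ are isometric,
$N(S_{\pm1})\leq1$. So $\xi:=N(C)$ lies in $[0,1]$, and
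$$
N(S_\tau)=\frac{1+\tau}2N(S_1)+\frac{1-\tau}2N(S_{-1})-(1-\tau^2)\xi
\leq1-(1-\tau^2)\xi .
$$
The left hand side of \eqref{eq:pointwise}, divided by $\|c\|$, is
$$
\int_{-1}^1[S_\tau]\,d\tau+\frac{2m}{m+1}[C]
\leq\int_{-1}^1\big(1-(1-\tau^2)\xi\big)^{m/2}d\tau+\frac{2m}{m+1}\,\xi^{m/2}.
$$
For $m\geq2$ the last expression is convex in $\xi$. It equals $2$ at both
$\xi=0$ and $\xi=1$, and so is at most $2$. This proves \eqref{eq:pointwise}.

\section{Sharpness of \eqref{eq:simple} and \eqref{eq:convex}}\label{sec:sharp}

\subsection{Simple curves}
Circles show that \eqref{eq:simple} is sharp for $s\leq L/6$, and the case
$s=L/2$ is treated in \cite[Sec.~6]{GH} by means of a horseshoe. Here we use a
comb with one thick tooth. Let $\sigma\in(1/6,1/2]$, and assume that
\begin{equation}\label{eq:dioph}
\inf\big\{q^2|\sigma-p/q|\;:\;p,q\in\Z,\ q\geq1\big\}=0 .
\end{equation}
This holds for all rational $\sigma$. The numbers for which it fails are the
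badly approximable ones, and they have measure zero \cite{khinchin}. We
construct simple curves for which $T_{\sigma L}/A$ is arbitrarily close to $2$.

Fix $0<\epsilon<1/2$, and use \eqref{eq:dioph} to choose $p$, $q$ with
$4q^2|\sigma-p/q|\leq\epsilon^2$. Put $s:=2q\sigma$. The curve
$g_0\colon\R/2q\Z\to\R^2$ given by $g_0(t):=(\dist(t,2\Z),0)$ has unit speed
and period $2$. Hence
$$
T_s(g_0)\leq2q\,|s-2p|\leq\epsilon^2 .
$$
Let $\ell:=1-\epsilon^2$, and let $\Delta$ be the triangle with vertices
$(0,0)$, $(\ell/2,-\epsilon)$, $(\ell,0)$. Its slanted sides have length
$(1+\epsilon^2)/2$, so its perimeter is $2$. Let $g\colon\R/2q\Z\to\R^2$ be the
unit speed curve which traces $\partial\Delta$ counterclockwise from the origin
on $[0,2]$, and agrees with $g_0$ elsewhere. On $[0,2]$ the first coordinates
of $g$ and $g_0$ differ by at most $2\epsilon^2$, and the absolute value of the
second coordinate of $g$ has integral $\epsilon(1+\epsilon^2)/2$. Therefore
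$$
T_s(g)\leq T_s(g_0)+2\int_0^2\|g-g_0\|\,dt\leq\epsilon+11\epsilon^2 .
$$

To make $g$ simple, take $\eta>0$, and let $f_\eta$ be the boundary of the
union of $\Delta$ with the rectangles
$$
[-\eta,0]\times[0,(2q-1)\eta],\qquad[0,\ell]\times[0,\eta],\qquad
[0,1]\times[2j\eta,(2j+1)\eta],
$$
where $1\leq j<q$. This is a simple polygon. As $\eta\to0$, its length
$L_\eta$ tends to $2q$, and its area tends to $|\Delta|=\epsilon\ell/2$.
Further, its counterclockwise constant speed parametrization by $\R/2q\Z$,
starting at the origin, tends uniformly to $g$. So
$$
\lim_{\eta\to0}\frac{T_{\sigma L_\eta}(f_\eta)}{A(f_\eta)}
\leq\frac{2+22\epsilon}{1-\epsilon^2},
$$
and the right hand side tends to $2$ as $\epsilon\to0$.

\subsection{Convex curves}
Fix the ratio $s/L$, and suppose that all convex curves satisfy
$$
T_s(f)\geq\sin\Big(\frac{\pi s}L\Big)
\Big((1-\kappa)\,4A(f)+\kappa\,\frac{L^2}\pi\Big).
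$$
We show that $\kappa\leq1/2$, which is the value in \eqref{eq:convex}. Let $f$
be a regular $N$-gon of length $2\pi$, and put $x:=\pi/N$. Then
$|v_1|=(\sin x)/x$, and $v_k=0$ unless $k\equiv1\pmod N$. By \eqref{eq:c} and
the Cauchy--Schwarz inequality,
$$
\Big(\frac{T_s(f)}{4\pi}\Big)^2\leq p_1\sin^2a+\frac{1-p_1}{(N-1)^2}
=p_1\sin^2a+O(x^4).
$$
Consequently
$$
\frac{T_s(f)}{4\pi\sin a}\leq1-\frac{x^2}6+O(x^4),\qquad\text{while}\qquad
\frac{A(f)}\pi=x\cot x=1-\frac{x^2}3+O(x^4).
$$
Letting $N\to\infty$, we obtain $(1-\kappa)/3\geq1/6$, or $\kappa\leq1/2$.

\end{document}
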